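\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\SL}{{\mathcal L}}
\newcommand{\SK}{{\mathcal K}}
\newcommand{\SM}{{\mathcal M}}
\newcommand{\SP}{{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\epsilon}{\varepsilon}

\title[A short proof of Pesin's formula for $C^1$ maps]
{A short proof of Pesin's Entropy Formula for $C^1$ non-uniformly
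expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pesin's entropy formula, SRB-like measures, non-uniform
expansion, $C^1$ maps, large deviations}
\subjclass[2020]{Primary: 37D25; Secondary: 37D35, 37C40.}

\begin{document}

\begin{abstract}
  Araujo and Santos proved that, for a $C^1$ non-uniformly expanding
  local diffeomorphism, expanding weak-SRB-like measures satisfy
  Pesin's Entropy Formula and ergodic SRB-like measures are expanding.
  We give a short proof of this theorem. The lower bound for the
  entropy comes from one change of variables and Markov's inequality,
  applied to an explicit step function. It needs no hyperbolic times,
  no estimate on the volume of dynamical balls and no counting of
  orbits, and it holds for every $C^1$ local diffeomorphism. The same
  argument applies to conformal measures of local homeomorphisms.
\end{abstract}

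\maketitle
\tableofcontents

\section{Introduction}

The entropy of an invariant measure of a $C^1$ map never exceeds the
average sum of its positive Lyapunov exponents \cite{Ru78}. Pesin
\cite{Pe77} found that the two quantities agree for smooth invariant
measures of $C^{1+\alpha}$ diffeomorphisms. In the $C^1$ class,
invariant measures need not be related to volume by any kind of
absolute continuity. One then looks for equality among the measures
that describe the statistics of a substantial set of orbits.

Catsigeras and Enrich introduced such a class, the SRB-like measures
\cite{CE11}, and proved the formula for them when the map is an
expanding circle map \cite{CE12}. With Cerminara they treated
dominated splittings \cite{CCE15} and the larger class of
weak-SRB-like measures \cite{CCE17}. Later work on diffeomorphisms
includes \cite{CYZ20,BLT26}. Araujo and Santos \cite{AS} established
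the formula for non-uniformly expanding local diffeomorphisms, and
their theorem is the subject of this note.

The difficulty lies in bounding the entropy from below. The usual
method, familiar from large deviation theory \cite{Yo90,PS05,AP06},
has two steps. One first estimates the volume of dynamical balls or
cylinders. One then relates the number of these sets to entropy, by a
combinatorial count or by Misiurewicz's construction of auxiliary
invariant measures \cite{Mi76}. In \cite{AS} the first step uses
hyperbolic times and a covering lemma, and the second also uses
perturbations of partitions and semicontinuity of entropy.

Both steps can be omitted. Suppose that a positive function $g$ has
sum at most $1$ over the preimages of each point, and put
$u=\log(g\,|\det Df|)$. By a change of variables, the exponential of
every Birkhoff sum of $u$ has Lebesgue integral at most $1$. So orbits
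on which $u$ has a definite positive average are exponentially rare,
and $\int u\,d\mu\le0$ for a weak-SRB-like measure $\mu$. If $g$ is
the conditional $\mu$-probability of the present symbol given the next
few symbols, then $-\int\log g\,d\mu$ is a conditional entropy, and
the lower bound follows.

The ideas behind this argument have earlier sources. The closest work
we know is that of Bakhtin and Lebedev \cite{BL17}. They derive their
entropy statistic theorem from an exponential Markov inequality, with
a potential built from the masses of a partition of unity. Their bound
is expressed in terms of $t$-entropy, which they compare with metric
entropy in \cite{BL21}, and they pass through a variational principle
and a H\"older estimate for powers of the transfer operator. Using
conditional probabilities lets us work with a single iterate and reach
metric entropy at once. Weights normalized over preimages are Keane's
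$g$-functions \cite{Ke72}, whose relation to entropy is due to
Ledrappier \cite{Le74}. Finite-memory conditional probabilities are
combined with Markov's inequality in Algoet and Cover's proof of the
Shannon--McMillan--Breiman theorem \cite{AC88}. The resulting
inequality is also akin to Ruelle's positivity of entropy production
\cite{Ru96}. Our contribution is the direct proof obtained by putting
these ideas together.

\subsection{Statement of results}

We use the definitions of \cite{AS}. Throughout, $T:X\to X$ is a
continuous map of a compact metric space, $\SM$ is the space of Borel
probability measures on $X$, $\dist$ is a metric for its weak$^*$
topology, and $\SM_T\subset\SM$ consists of the invariant measures. We
write $S_nu=\sum_{j=0}^{n-1}u\circ T^j$.

\subsubsection{SRB-like and weak-SRB-like measures}

Let $\sigma_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}$, and let
$p\omega(x)$ be the set of accumulation points of this sequence. For
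$\mu\in\SM_T$ and $\epsilon>0$ put
\[
  A_{\epsilon,n}(\mu)=\{x:\dist(\sigma_n(x),\mu)<\epsilon\},
  \qquad
  A_\epsilon(\mu)=\{x:\dist(p\omega(x),\mu)<\epsilon\}.
\]

\begin{definition}
  Let $\nu\in\SM$. A measure $\mu\in\SM_T$ is \emph{$\nu$-SRB-like} if
  $\nu(A_\epsilon(\mu))>0$ for every $\epsilon>0$. It is
  \emph{$\nu$-weak-SRB-like} if
  $\limsup_{n}\frac1n\log\nu(A_{\epsilon,n}(\mu))=0$ for every
  $\epsilon>0$.
\end{definition}

The first property implies the second, by the Borel--Cantelli Lemma,
since each point of $A_\epsilon(\mu)$ lies in infinitely many of the
sets $A_{\epsilon,n}(\mu)$.

\subsubsection{Non-uniformly expanding maps}

Let $f$ be a $C^1$ local diffeomorphism of a compact Riemannian
manifold $M$ without boundary. Let $\Leb$ be the normalized volume and
$Jf=|\det Df|$. When $\nu=\Leb$ we drop the prefix $\nu$ from the
terms above. For $0<\sigma<1$ let
\[
  H(\sigma)=\Big\{x\in M:\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
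  \log\|Df(f^jx)^{-1}\|<\log\sigma\Big\}.
\]

\begin{definition}
  A probability measure is \emph{expanding} if it gives full mass to
  some $H(\sigma)$. The map $f$ is \emph{non-uniformly expanding} if
  $\Leb$ is expanding. A measure $\mu\in\SM_f$ satisfies \emph{Pesin's
  Entropy Formula} if $h_\mu(f)=\int\Sigma^+d\mu$, where $\Sigma^+$ is
  the sum of the positive Lyapunov exponents, with multiplicity.
\end{definition}

The following statement contains \cite[Theorem D]{AS}. There $f$ is
assumed to be non-uniformly expanding in both parts.

\begin{maintheorem}\label{mthm:pesin}
  Let $f:M\to M$ be a $C^1$ local diffeomorphism.
  \begin{enumerate}
  \item Pesin's Entropy Formula holds for every expanding
    weak-SRB-like measure. More generally, it holds for every
    weak-SRB-like measure whose Lyapunov exponents are non-negative
    almost everywhere.
  \item If $f$ is non-uniformly expanding, then every ergodic SRB-like
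    measure is expanding, and so satisfies the formula.
  \end{enumerate}
\end{maintheorem}

\subsubsection{Reference measures with a Jacobian}

Only one property of volume enters the lower bound. Let $T$ be a local
homeomorphism. We say that $\nu\in\SM$ \emph{has Jacobian}
$J:X\to(0,\infty)$ if
\begin{equation}\label{eq:jac}
  \int w\,J\,d\nu=\int\sum_{Ty=z}w(y)\,d\nu(z)
  \quad\text{for every bounded Borel function }w.
\end{equation}
For $T=f$, $\nu=\Leb$ and $J=Jf$, this is the change of variables
formula.

\begin{maintheorem}\label{mthm:ld}
  Let $T$ be a local homeomorphism of a compact metric space, and let
  $\nu\in\SM$ have a continuous Jacobian $J>0$. For every
  $\mu\in\SM_T$ and $\tau>0$ there is $\epsilon>0$ such that
  \begin{equation}\label{eq:ld}
    \nu(A_{\epsilon,n}(\mu))\le
    \exp\Big[n\Big(h_\mu(T)-\int\log J\,d\mu+2\tau\Big)\Big]
    \quad\text{for all }n\ge1.
  \end{equation}
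  In particular, $h_\mu(T)\ge\int\log J\,d\mu$ whenever $\mu$ is
  $\nu$-weak-SRB-like.
\end{maintheorem}

\subsubsection{Distance expanding maps}

For continuous $\phi:X\to\RR$ let
$\SL_\phi w(z)=\sum_{Ty=z}e^{\phi(y)}w(y)$. A measure $\nu\in\SM$ is
\emph{$\phi$-conformal} if $\SL_\phi^*\nu=\lambda\nu$ for some
$\lambda>0$. The map $T$ is \emph{distance expanding} if it multiplies
all sufficiently small distances by at least a fixed factor greater
than $1$. As a by-product we recover \cite[Theorem B]{AS}.

\begin{maincorollary}\label{mcor:eq}
  Let $T$ be open, distance expanding and topologically transitive,
  let $\phi$ be continuous, and let $\nu$ be $\phi$-conformal. Then
  every $\nu$-weak-SRB-like measure $\mu$ is an equilibrium state:
  $h_\mu(T)+\int\phi\,d\mu=P_{\rm top}(T,\phi)$.
\end{maincorollary}

\subsection{Organization of the paper}

Section~\ref{sec:example} gives an example that delimits
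Theorem~\ref{mthm:pesin}; the proofs do not depend on it.
Section~\ref{sec:prelim} states the classical facts we use.
Theorem~\ref{mthm:ld} is proved in Section~\ref{sec:ld},
Theorem~\ref{mthm:pesin} in Section~\ref{sec:pesin}, and
Corollary~\ref{mcor:eq} in Section~\ref{sec:distance}.

\section{An example}\label{sec:example}

The abstract of \cite{AS} announces the formula for all ergodic
weak-SRB-like measures of a non-uniformly expanding map, whereas
Theorem D there asks the measure to be expanding. Some such hypothesis
on the measure is necessary.

\begin{example}
  We construct a non-uniformly expanding map of $\TT^3$ with a
  weak-SRB-like Dirac measure that violates the formula.

  Let $R$ be a $C^1$ circle map of degree two, smooth with $R'>1$ away
  from $0$, and equal to $t+t|t|^{1/2}$ near $0$. It has an ergodic
  invariant probability $\rho$ equivalent to Lebesgue measure
  \cite{Yo99}. Let $\Phi^s$ be a smooth flow on $\TT^2$, supported in
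  a small round disc $D$ centered at $0$, with a figure-eight
  attractor \cite{Yo02}. Thus $\Phi^1$ has a saddle $p\in D$, and the
  empirical measures of a positive-area set of points of $D$ converge
  to $\delta_p$. Let $\Psi^s$ be the flow of a smooth vector field
  equal to $-(\log2)y$ on $D$, and put $G_s(y)=2\,\Psi^s(\Phi^s(y))$.
  These are local diffeomorphisms of $\TT^2$, with $G_0(y)=2y$ and
  $G_1=\Phi^1$ on $D$. Take a smooth function $b:\TT^1\to[0,1]$ equal
  to $1$ near $0$ and supported in a short interval $I$, and define
  \[
    f(t,y)=\big(R(t),G_{b(t)}(y)\big).
  \]

  For the metric $dt^2+\kappa^2dy^2$, the matrix of $Df^{-1}$ in an
  orthonormal frame is block triangular. Its diagonal blocks are
  $1/R'$ and $DG_{b(t)}^{-1}$, and the remaining block is $O(\kappa)$.
  Hence
  \[
    \log\|Df(t,y)^{-1}\|\le
    \log\max\{1/R'(t),1/2\}+C\,\mathbf 1_I(t)+O(\kappa),
  \]
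  where $C=\log(2\sup_{s\in[0,1],\,y}\|DG_s(y)^{-1}\|)$ does not
  depend on $I$. Choosing first $I$ and then $\kappa$ small, we make
  the $\rho$-integral of the right side negative. By Birkhoff's
  Theorem, $f$ is non-uniformly expanding.

  The measure $\mu=\delta_{(0,p)}$ has zero entropy and a positive
  exponent, so the formula fails for it. Now fix $\epsilon,a>0$, and
  take $r>0$ with $b=1$ and $R'\le e^a$ on $[-r,r]$. If
  $|t|\le re^{-an}$, then $f^j(t,y)$ is within $r$ of $f^j(0,y)$ for
  all $j<n$. For $r$ small enough, independently of $n$, this gives
  $\dist(\sigma_n(t,y),\sigma_n(0,y))<\epsilon/2$. For large $n$, the
  points $y$ with $\dist(\sigma_n(0,y),\mu)<\epsilon/2$ have area at
  least some $c>0$. So $\Leb(A_{\epsilon,n}(\mu))\ge2cre^{-an}$ for
  large $n$. As $a$ is arbitrary, $\mu$ is weak-SRB-like.
\end{example}

\section{Preliminary definitions and results}\label{sec:prelim}

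Besides Birkhoff's Theorem, the proof of Theorem~\ref{mthm:pesin} uses
the following standard facts.

\subsection{Measure-theoretic entropy}

Let $\mu\in\SM_T$, let $\SP$ be a finite Borel partition, and write
$\SP^q=\bigvee_{j=0}^{q-1}T^{-j}\SP$. Consider the conditional entropy
\[
  H_\mu(\SP\mid T^{-1}\SP^q)=-\sum_{P\in\SP,\ Q\in\SP^q}
  \mu(P\cap T^{-1}Q)\log\frac{\mu(P\cap T^{-1}Q)}{\mu(Q)},
\]
where terms with $\mu(P\cap T^{-1}Q)=0$ are omitted. By
\cite[Theorem 4.14]{Wa82},
\begin{equation}\label{eq:entropy}
  \lim_{q\to\infty}H_\mu(\SP\mid T^{-1}\SP^q)=h_\mu(T,\SP)\le h_\mu(T).
\end{equation}

\subsection{Weak$^*$ continuity}\label{sec:weak}

If a bounded Borel function $u$ is continuous at $\mu$-almost every
point, then the map $\SM\ni\xi\mapsto\int u\,d\xi$ is continuous at
$\mu$; see \cite[Section 2]{Bi99}.

\subsection{Lyapunov exponents}

Let $\mu\in\SM_f$. By Oseledets' Theorem \cite{Os68}, at $\mu$-almost
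every $x$ the exponents $\lim\frac1n\log\|Df^n(x)v\|$, $v\ne0$, exist,
and their sum with multiplicity is
$\Sigma(x)=\lim\frac1nS_n(\log Jf)(x)$. Birkhoff's Theorem and
Ruelle's inequality for $C^1$ maps \cite{Ru78} give, respectively,
\begin{equation}\label{eq:ruelle}
  \int\Sigma\,d\mu=\int\log Jf\,d\mu
  \qquad\text{and}\qquad
  h_\mu(f)\le\int\Sigma^+d\mu .
\end{equation}

\section{Large deviations}\label{sec:ld}

In this section $T$, $\nu$ and $J$ are as in Theorem~\ref{mthm:ld}.

\subsection{A weight on preimages}

\begin{lemma}\label{le:weight}
  Given $\mu\in\SM_T$ and $\tau>0$, there is a Borel function
  $g:X\to(0,1]$ that takes finitely many values, is continuous at
  $\mu$-almost every point, and satisfies
  \[
    \sum_{Ty=z}g(y)\le1\ \text{ for all }z\in X,
    \qquad
    -\int\log g\,d\mu\le h_\mu(T)+\tau .
  \]
\end{lemma}

\begin{proof}
  Only countably many spheres with a given center have positive
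  measure. So we can cover $X$ by finitely many balls with $\mu$-null
  boundary, on each of which $T$ is injective. Let $\SP$ be the
  partition they generate, and let $k=\#\SP$. By \eqref{eq:entropy} we
  may fix $q$ with $H_\mu(\SP\mid T^{-1}\SP^q)<h_\mu(T)+\tau$. For
  $\eta>0$ define
  \begin{equation}\label{eq:g}
    g=\frac{\mu(P\cap T^{-1}Q)+\eta}{\mu(Q)+k\eta}
    \quad\text{on }P\cap T^{-1}Q,
    \qquad P\in\SP,\ Q\in\SP^q .
  \end{equation}
  For fixed $Q$, these $k$ fractions add up to $1$, because
  $\mu(T^{-1}Q)=\mu(Q)$. The preimages of a point $z\in Q$ lie in
  $T^{-1}Q$ and in distinct atoms of $\SP$, so $\sum_{Ty=z}g(y)\le1$.

  The function $g$ is locally constant outside
  $\bigcup_{j=0}^q\bigcup_{P\in\SP}T^{-j}(\partial P)$, which is
  $\mu$-null by invariance. Finally, $-\int\log g\,d\mu$ is a finite
  sum that tends to $H_\mu(\SP\mid T^{-1}\SP^q)$ as $\eta\to0$, so any
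  small $\eta$ will do.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:ld}}

Take $g$ from Lemma~\ref{le:weight} and set $u=\log(gJ)$. Applying
\eqref{eq:jac} to $w=g\cdot(e^{S_nu}\circ T)$, we get for every
$n\ge0$
\[
  \int e^{S_{n+1}u}\,d\nu
  =\int e^{S_nu(z)}\sum_{Ty=z}g(y)\,d\nu(z)
  \le\int e^{S_nu}\,d\nu .
\]
Since $S_0u=0$, it follows that $\int e^{S_nu}\,d\nu\le1$ for all $n$.

The function $u$ is bounded and continuous at $\mu$-almost every
point. By Subsection~\ref{sec:weak}, there is $\epsilon>0$ such that,
for all $n\ge1$ and $x\in A_{\epsilon,n}(\mu)$,
\[
  \frac1nS_nu(x)=\int u\,d\sigma_n(x)\ge\int u\,d\mu-\tau
  \ge\int\log J\,d\mu-h_\mu(T)-2\tau .
\]
Markov's inequality for $e^{S_nu}$ now gives \eqref{eq:ld}. If $\mu$
is $\nu$-weak-SRB-like, then \eqref{eq:ld} forces
$h_\mu(T)-\int\log J\,d\mu+2\tau\ge0$, and $\tau>0$ is arbitrary. \qed

\section{Entropy Formula}\label{sec:pesin}

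With Theorem~\ref{mthm:ld} in hand, we conclude as in \cite{AS}. Write
$\beta(x)=\log\|Df(x)^{-1}\|$, a continuous function.

\begin{proof}[Proof of Theorem~\ref{mthm:pesin}]
  (1) By the chain rule, $\|Df^n(x)v\|\ge e^{-S_n\beta(x)}\|v\|$.
  Hence the exponents of an expanding invariant measure are positive
  almost everywhere, and it is enough to prove the more general
  assertion. Let $\mu$ be weak-SRB-like with non-negative exponents,
  so that $\Sigma^+=\Sigma$ almost everywhere. By \eqref{eq:ruelle}
  and Theorem~\ref{mthm:ld},
  \[
    h_\mu(f)\le\int\Sigma^+d\mu=\int\log Jf\,d\mu\le h_\mu(f).
  \]

  (2) Let $\Leb(H(\sigma))=1$. The set
  $\SK=\{\xi\in\SM:\int\beta\,d\xi\le\log\sigma\}$ is closed and
  contains $p\omega(x)$ for every $x\in H(\sigma)$. If $\mu$ is
  SRB-like, then each $A_\epsilon(\mu)$ meets $H(\sigma)$, so
  $\dist(\mu,\SK)<\epsilon$ for every $\epsilon>0$. Thus $\mu\in\SK$.
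  If $\mu$ is also ergodic, then $\mu$-almost everywhere
  \[
    \frac1nS_n\beta\longrightarrow\int\beta\,d\mu
    \le\log\sigma<\log\sqrt\sigma .
  \]
  Therefore $\mu(H(\sqrt\sigma))=1$, that is, $\mu$ is expanding. It
  is also weak-SRB-like, so (1) applies.
\end{proof}

\section{Distance expanding maps}\label{sec:distance}

Here we use the Variational Principle \cite{Wa82} and two standard
properties of the maps and measures in Corollary~\ref{mcor:eq}; see
\cite{PU10}. First, $T$ is a local homeomorphism, and for all small
$\delta>0$ and all $x$ and $n$, each $z\in B(T^nx,\delta)$ has a
preimage $y$ under $T^n$ with $d(T^jy,T^jx)<\delta$ for $0\le j\le n$.
Second, $\alpha(\delta)=\inf_z\nu(B(z,\delta))>0$.

\begin{proof}[Proof of Corollary~\ref{mcor:eq}]
  The relation $\SL_\phi^*\nu=\lambda\nu$ is \eqref{eq:jac} with
  $J=\lambda e^{-\phi}$, for continuous $w$. It extends to bounded
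  Borel $w$, since both sides are integrals against finite measures.
  By Theorem~\ref{mthm:ld} and the Variational Principle,
  \[
    \log\lambda\le h_\mu(T)+\int\phi\,d\mu\le P_{\rm top}(T,\phi).
  \]
  It remains to check the classical bound
  $P_{\rm top}(T,\phi)\le\log\lambda$. Let $E$ be
  $(n,2\delta)$-separated, and let $\omega(\delta)$ be the modulus of
  continuity of $\phi$. For a given $z$, distinct points $x\in E$ with
  $z\in B(T^nx,\delta)$ provide distinct preimages $y$ as above, and
  $S_n\phi(y)\ge S_n\phi(x)-n\omega(\delta)$. Hence
  \[
    \lambda^n=\int\sum_{T^ny=z}e^{S_n\phi(y)}\,d\nu(z)
    \ge\alpha(\delta)\,e^{-n\omega(\delta)}\sum_{x\in E}e^{S_n\phi(x)} .
  \]
  Take the supremum over $E$, pass to exponential growth rates in $n$,
  and let $\delta\to0$.
\end{proof}

\end{document}
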